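# Exponentially accurate charge pumping of lattice bosons from a spectral gap alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how well the charge moved by a Thouless pump is quantized on a finite ring of interacting bosons. We allow arbitrary finite-range density interactions and impose no cutoff on the occupation numbers. We prove that a gap $\Delta$ at a single boundary condition makes the error exponentially small in the ring length $L$. For hopping $J$ and density $\rho$, the decay length is at most of order $1+(1+\rho)J/\Delta$, whatever the interaction strength, and this dependence is optimal. Fractional pumps are included. We also show that the exponential law does not in general come from analyticity in the boundary twist: there are uniformly gapped pumps whose gap closes at a complex vector potential of order $L^{-1/2}$.

## I. Introduction

A Thouless pump moves charge through an insulator by a slow, cyclic change of its Hamiltonian [1]. In an infinite system the charge per cycle is a Chern number, also in the presence of interactions [2]. Such pumps have been built with ultracold bosons and fermions [3,4]. Real samples are finite, so it matters how fast the quantized value is approached.

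Rossini *et al.* [5] found exponentially small corrections numerically in a Bose–Hubbard ring. Li and Fleischhauer [6] traced such corrections to the analytic structure of the Berry curvature. For free fermions they obtained the decay length $\xi$ from the band structure. For interacting systems they derived a bound of order $e^{-L/\xi}$, assuming that the many-body curvature is analytic in the boundary twist $\theta$ for $|\mathrm{Im}\,\theta|<L/\xi$. They proposed to read off $\xi$ from the closing of the gap at complex twist, and they studied two superlattice Bose–Hubbard models numerically. The assumption was not proved, and $\xi$ was not estimated in the interacting case.

Results based on a spectral gap are known when the local terms of the Hamiltonian are bounded. Hastings and Michalakis [7] proved quantization of the Hall conductance without twist averaging. Bachmann, Bols, De Roeck and Fraas [8] treated integer and fractional pumps, with errors smaller than any power of $1/L$. Watanabe [9] showed that the Berry curvature depends exponentially weakly on the twist, using an extra assumption to keep the gap open. Bachmann, Du, Fraas and Wessel [10] obtained an exponential error for the Hall conductance.

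These works all rest on the Lieb–Robinson bound [11], whose velocity is proportional to the norm of the hopping terms. For $N$ bosons this norm is of order $N$, and the estimates become empty at fixed density. They therefore do not cover the models of Refs. [5,6] unless the occupation numbers are truncated. We know of no published quantization theorem that does.

Here we prove the exponential law for untruncated bosons from the gap alone, with a bound on $\xi$ that is optimal up to a constant (Theorem 1 and Sec. III B). We then show that the analyticity assumption of Ref. [6] does not follow from the gap (Theorem 2).

Several ideas are borrowed. Moving the twist away from the observed current is used in Refs. [7,9]. Wang and Hazzard [12] bounded linear response by analytic continuation in frequency, and we extend their method to second order. A linear light cone for one-dimensional bosons is due to Yin and Lucas [13]; see also Ref. [14]. We prove an operator-norm version with the density dependence that we need, using moving weights in the spirit of Faupin, Lemm and Sigal [15].

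## II. Non-interacting fermions

We first compute one correction exactly, since it will serve as our lower bound. Consider the half-filled Rice–Mele ring [16] with $L=2M$ sites,

$$
H_{\rm RM}=-\sum_x t_x\,(c^\dagger_{x+1}c_x+{\rm h.c.})-m\sum_x(-1)^xc_x^\dagger c_x , \tag{1}
$$

where $t_x=t_1$ for odd $x$ and $t_x=t_2$ for even $x$. We use the path of Ref. [6], parametrized by $\kappa>0$ and $\beta=\tanh\kappa$:

$$
t_{1,2}=1\mp\beta\cos\phi,\qquad m=2\sinh\kappa\,\sin\phi . \tag{2}
$$

The Bloch vector is $\mathbf d=-(t_1+t_2\cos q,\ t_2\sin q,\ m)$. Its length $\varepsilon$ obeys

$$\varepsilon(q)^2=2t_1t_2(\cosh2\kappa+\cos q)\ge4\beta^2,$$

so the many-body gap is at least $4\beta$. The curvature of the lower band is $\mathbf d\cdot(\partial_q\mathbf d\times\partial_\phi\mathbf d)/2\varepsilon^3$, up to a sign fixed by the orientation. This gives

$$
\Omega_0(q,\phi)=\pm\frac{t_2\sinh\kappa\,[\cos\phi+\beta+(\cos\phi-\beta)\cos q]}{\varepsilon(q)^3}. \tag{3}
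$$

A twist $\theta$ spread over the $t_2$ bonds gives the momenta $q_j=(2\pi j+\theta)/M$. The many-body curvature is the mean of $\Omega_0$ over these momenta. It is unchanged if the twist is put on a single $t_2$ bond, because every cell holds one particle on average for all $\phi$.

Terms odd in $\cos\phi$ integrate to zero, so

$$
\int_0^{2\pi}\! d\phi\,\Omega_0=\pm\frac{a_+-a_-\cos q}{(\cosh2\kappa+\cos q)^{3/2}},\qquad
a_\pm=\beta\sinh\kappa\int_0^{2\pi}\! d\phi\,\frac{1\pm\cos^2\phi}{(2t_1t_2)^{3/2}}>0. \tag{4}
$$

Let $\gamma_k=\gamma_{-k}$ be the Fourier coefficients of Eq. (4). The Chern number is $C=\gamma_0=\pm1$, and the pumped charge at $\theta=0$ is $Q_L=\sum_j\gamma_{jM}$.

The singularities nearest to the real axis lie at $q=\pi\pm2i\kappa$. They have order $3/2$, since the numerator there equals $a_++a_-\cosh2\kappa>0$. Darboux's method [17] gives $|\gamma_k|\simeq{\rm const}\cdot k^{1/2}e^{-2\kappa k}$. Hence

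$$
|Q_L-C|\simeq c_\kappa\sqrt L\,e^{-\kappa L},\qquad c_\kappa>0. \tag{5}
$$

The rate is the one found in Ref. [6]. The factor $\sqrt L$ shows that a bound with this rate needs a growing prefactor.

## III. Interacting systems

### A. Thouless pump of lattice bosons

Consider $N=\rho L$ bosons on a ring of $L$ sites, with

$$
H(s)=-\sum_x\big(J_x\,b^\dagger_{x+1}b_x+{\rm h.c.}\big)+\sum_x u_x(n_x,\dots,n_{x+\ell-1}). \tag{6}
$$

Here $|J_x|\le J$, and each $u_x$ is an arbitrary real function of $\ell\ge1$ consecutive occupation numbers. It may include potentials and disorder. Both $J_x$ and $u_x$ are smooth in the pump parameter $s$, with period one. All norms and spectra refer to the $N$-particle sector, and $c$ denotes absolute constants.

A twist replaces $J_0$ by $e^{-i\theta}J_0$, so that $\partial_\theta H$ is the current through the bond $(0,1)$. Let $P(s,\theta)$ project onto the $g$ lowest states. The adiabatic charge per cycle, averaged over these states, is [2,6]

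$$
Q_L=\frac1g\int_0^1ds\,\Omega(s,0),\qquad \Omega=i\,{\rm tr}\,P[\partial_sP,\partial_\theta P]. \tag{7}
$$

We put $\Gamma=\max_{s,\theta}\|\partial_sH\|$.

**Theorem 1.** *Suppose that at $\theta=0$, for all $s$, the $g$ lowest levels are separated from the others by at least $\Delta$. Let $L\ge16\ell$ and $L\ge80g\rho J/\Delta$. Then the gap is open for all $\theta$, the Chern number $C=\frac1{2\pi}\int_0^{2\pi}d\theta\int_0^1ds\,\Omega$ is a well-defined integer, and*

$$
\Big|Q_L-\frac Cg\Big|\le c\,\frac\Gamma\Delta\Big(1+\frac{JN}\Delta\Big)^2e^{-L/\xi}, \tag{8}
$$

$$
\xi=c\,\ell\Big[1+\frac{(1+\rho\ell)J}{\Delta}\Big]. \tag{9}
$$

The proof uses two lemmas. The first is a variant of the twist argument of Lieb, Schultz and Mattis [18].

**Lemma 1.** *A twist changes the gap above the $g$ lowest levels by at most $4\pi^2g\rho J/L$.*

*Proof.* By a gauge transformation, spread the twist evenly over all bonds. Then $\|\partial_\theta^2H\|\le2JN/L^2$. On any interval $[\theta_0,\theta_0+2\pi]$, the operator $H(\theta)$ therefore differs from the linear interpolation of its end values by at most $\pi^2\rho J/L$. The two end values are unitarily equivalent.

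The sum $S_k$ of the $k$ lowest eigenvalues is a concave function of the operator, since it is the minimum of ${\rm tr}\,\Pi H$ over projections $\Pi$ of rank $k$. Hence

$$S_k(\theta)\ge S_k(\theta_0)-k\pi^2\rho J/L$$

for all $\theta$ and $\theta_0$. The gap equals $S_{g+1}-2S_g+S_{g-1}$, with $S_0=0$, and the claim follows. ∎

Under the hypotheses of Theorem 1, the gap is thus at least $\Delta/2$ at every twist.

The second lemma replaces the Lieb–Robinson bound. It holds for any Hamiltonian of the form (6), twisted or not. We write $A(t)=e^{iHt}Ae^{-iHt}$, and $|x|$ for the distance along the ring from site $0$.

**Lemma 2.** *Let $A$ be a number-conserving operator on the sites $0,1$. For $0<\eta\le1$, an integer $k\ge1$ and real $t$, there is a number-conserving $A'$, supported in $|x|\le\ell k+6J|t|$, with $\|A'\|=\|A\|$ and*

$$
\|A(t)-A'\|\le\|A\|\exp\big(2\eta N+39J|t|/\eta-k\big). \tag{10}
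$$

*Proof.* We may take $t\ge0$, since $-H$ is also of the form (6). For $j\ge0$ put $r_j(\tau)=1+\ell j+6J\tau$. Let $H_j(\tau)$ contain all interactions, but only those hopping terms whose two sites lie in $|x|\le r_j(\tau)$. Define

$$\partial_\tau U_j(\tau,\tau')=iH_j(\tau)U_j(\tau,\tau'),\qquad U_j(\tau',\tau')=1,\qquad A_j(t)=U_j(t,0)AU_j(t,0)^\dagger.$$

Interaction terms that do not touch the region $|x|\le r_j(t)$ commute with $A$ and with $H_j(\tau)$ for $\tau\le t$, so they drop out. Thus $A_j(t)$ is supported in $|x|\le r_j(t)+\ell-1$. We take $A'=A_{k-1}(t)$.

The operator $h_j=H_j-H_{j-1}$ acts only on sites with $r_{j-1}-1<|x|\le r_j$. It therefore commutes with $A_{j-2}$ at equal times. The differences $D_j=A_j-A_{j-1}$, with $D_0=A_0$, obey

$$
\partial_tD_j=i[H_j,D_j]+i[h_j,D_{j-1}],\qquad D_j(0)=0\qquad(j\ge1).
$$

Iterating, $D_j(t)$ is an integral over $0<\tau_1<\dots<\tau_j<t$ of $2^j$ terms. Up to a phase, each term is $SA\tilde S^\dagger$, where

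$$
S=U_j(t,\tau_j)X_j\,U_{j-1}(\tau_j,\tau_{j-1})X_{j-1}\cdots X_1U_0(\tau_1,0). \tag{11}
$$

Each $X_i$ is either $1$ or $h_i(\tau_i)$, and $\tilde S$ has the opposite choice for every $i$.

To bound $S$ we use the moving weights

$$
F_j(\tau)=\sum_xf(z_x)\,n_x,\qquad z_x=|x|-r_j(\tau),\qquad f(z)=\frac{\eta}{1+e^{-z/\ell}} .
$$

They satisfy $0\le F_j\le F_{j-1}\le\eta N$. We claim that, for $\tau\ge\tau'$,

$$
\big\|e^{F_j(\tau)}U_j(\tau,\tau')e^{-F_j(\tau')}\big\|\le1,\qquad
\big\|e^{F_j}h_je^{-F_{j-1}}\big\|\le7J/\eta . \tag{12}
$$

For the first claim, let $\delta_x=f(z_{x+1})-f(z_x)$. Since $0<f'\le1/4$ and $|f''|\le f'$, we have $|\delta_x|\le1/4$ and $|\delta_x|\le e\min\{f'(z_x),f'(z_{x+1})\}$. The interactions commute with $F_j$. The Hermitian part of $ie^{F_j}H_je^{-F_j}$ is therefore at most

$$
J\sum_x|\sinh\delta_x|\,(n_x+n_{x+1})\le6J\sum_xf'(z_x)\,n_x=-\partial_\tau F_j .
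$$

So the norm of $e^{F_j(\tau)}U_j(\tau,\tau')\psi$ does not increase with $\tau$, for any vector $\psi$.

For the second claim, let $N_j$ count the particles on the sites touched by $h_j$. These sites have $-2\ell\le z_x\le0$, and there

$$f(z_x+\ell)-f(z_x)\ge\eta\Big(\frac1{1+e}-\frac1{1+e^2}\Big)>\frac\eta7.$$

Hence $F_{j-1}-F_j\ge\eta N_j/7$. The operator $e^{F_j}h_je^{-F_j}$ conserves $N_j$, and its one-particle matrix has norm at most $2e^{1/4}J$. The norm in question is thus at most $2e^{1/4}J\sup_{n\ge0}ne^{-\eta n/7}<7J/\eta$.

Now insert the weights between the factors of Eq. (11). If $S$ contains $p$ hopping factors, Eq. (12) gives $\|S\|\le e^{\eta N}(7J/\eta)^p$. Therefore

$$
\|D_j(t)\|\le\|A\|\,e^{2\eta N}\,\frac{(14Jt/\eta)^j}{j!}.
$$

Since $H_j=H$ for large $j$, we have $A(t)-A'=\sum_{j\ge k}D_j(t)$. Equation (10) follows from $\sum_{j\ge k}a^j/j!\le e^{ea-k}$ and $14e<39$. ∎

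*Proof of Theorem 1.* We bound $\partial_\theta\Omega$ at arbitrary $(s,\theta)$, in four steps.

*Step 1: two distant twists.* Put a twist $\theta_1$ on the bond $(0,1)$ and a twist $\theta_2$ on the bond $(d,d+1)$, where $d=\lfloor L/2\rfloor$. The unitary $e^{i\theta_2(n_1+\dots+n_d)}$ maps $H(s,\theta_1+\theta_2,0)$ to $H(s,\theta_1,\theta_2)$, and it depends on neither $s$ nor $\theta_1$. The curvature in the $(s,\theta_1)$ plane is therefore $\Omega(s,\theta_1+\theta_2)$, and it suffices to bound its $\theta_2$ derivative. Write

$$
A=\partial_{\theta_1}H,\qquad B=\partial_{\theta_2}H,\qquad V=\partial_sH,\qquad V'=\partial_{\theta_2}V .
$$

Then $\|A\|,\|B\|\le JN$ and $\|V\|\le\Gamma$. Also $\|V'\|\le\Gamma$, because $V'=\frac12[V(\theta_2+\frac\pi2)-V(\theta_2-\frac\pi2)]$. Both $B$ and $V'$ act on the sites $d,d+1$.

Apply Lemma 2 to $A$ and $B$ with

$$
k=\Big\lfloor\frac L{8\ell}\Big\rfloor,\qquad \eta=\frac1{64(1+\rho\ell)},\qquad |t|\le T=\frac{L}{10^5J\ell(1+\rho\ell)} .
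$$

The exponent in Eq. (10) is then at most $1-L/(16\ell)$. The approximants lie within distance $3L/16$ of the sites $0$ and $d$, respectively. A commutator with $V$ enlarges a support by at most $\ell\le L/16$, so the supports stay disjoint. For $|t|,|t'|\le T$, each of

$$
[A(t),B],\qquad [A(t),V'],\qquad [[A(t),V],B(-t')] \tag{13}
$$

therefore has norm at most $c\,e^{-L/(16\ell)}$ times the product of the norms of its factors.

*Step 2: the derivative as a second-order response.* Let $\mathcal L=[H,\,\cdot\,]$ and $R(z)=(z-\mathcal L)^{-1}$. Call an operator off-diagonal if it only connects the range of $P$ with its complement. On such operators $\mathcal L$ is self-adjoint in the Hilbert–Schmidt product. By Lemma 1, its spectrum there lies outside $(-\Delta/2,\Delta/2)$. Define the off-diagonal operators

$$
Y(\nu)=R(\nu)[V,P],\qquad Z(\omega)=R(\omega)[B,P].
$$

Differentiating $[H,P]=0$ gives $Y(0)=\partial_sP$ and $Z(0)=\partial_{\theta_2}P$. It also shows that the off-diagonal part of $A$ is $-\mathcal L[\partial_{\theta_1}P,P]$. Hence

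$$
\Omega=i\,{\rm tr}\,A\,\mathcal L^{-1}\partial_sP=i\,\partial_\nu\,{\rm tr}\,AY(\nu)\big|_{\nu=0}.
$$

For non-real $\omega+\nu$, set

$$
G(\omega,\nu)={\rm tr}\,A\,R(\omega+\nu)X,\qquad X=[B,Y(\nu)]+[V,Z(\omega)]+[V',P]. \tag{14}
$$

Differentiating $(\nu-\mathcal L)Y=[V,P]$ with respect to $\theta_2$ gives $\partial_{\theta_2}{\rm tr}\,AY(\nu)=G(0,\nu)$. We show next that $G$ is analytic at the origin, so that

$$
\partial_\theta\Omega=i\,\partial_\nu G(0,0). \tag{15}
$$

*Step 3: analyticity.* The resolvent in Eq. (14) could have poles at small frequencies, coming from the block-diagonal part of $X$. These poles cancel. For any $O$ and any off-diagonal $W$, the block-diagonal part of $[O,W]$ equals $(1-2P)\{[O,P],W\}$. The block-diagonal part of $X$ is thus

$$
(1-2P)\big(\{[B,P],Y\}+\{[V,P],Z\}\big)=(\omega+\nu-\mathcal L)\,(1-2P)\{Y,Z\}.
$$

Writing $X_{\rm od}$ for the off-diagonal part of $X$, we obtain

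$$
G={\rm tr}\,A\big[R(\omega+\nu)X_{\rm od}+(1-2P)\{Y,Z\}\big].
$$

This expression is analytic for $|\omega|\le\Delta/4$ and $|\nu|\le\Delta/16$. There all resolvents have norm at most $c/\Delta$ on off-diagonal operators. The off-diagonal part of any $O$ has rank at most $2g$ and Hilbert–Schmidt norm at most $\sqrt{2g}\,\|O\|$. Throughout this domain, therefore,

$$
|G|\le cK,\qquad K=g\,\Gamma\,(1+JN/\Delta)^2 . \tag{16}
$$

*Step 4: causality and the maximum principle.* Suppose in addition that ${\rm Im}\,\omega\ge\Delta/8$, so that ${\rm Im}(\omega+\nu)\ge\Delta/16$. For ${\rm Im}\,z>0$ we have $R(z)O=-i\int_0^\infty dt\,e^{izt}O(-t)$. Equation (14) becomes

$$
\begin{aligned}
G={}&-i\int_0^\infty\! dt\,e^{i(\omega+\nu)t}\,{\rm tr}\big([A(t),B]\,Y+[A(t),V']\,P\big)\\
&-\int_0^\infty\! dt\int_0^\infty\! dt'\,e^{i(\omega+\nu)t+i\omega t'}\,{\rm tr}\,[[A(t),V],B(-t')]\,P .
\end{aligned}
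$$

The trace norm of $Y$ is at most $cg\Gamma/\Delta$. We use Step 1 for times up to $T$ and the trivial bound on the commutators otherwise. This gives

$$
|G|\le cK\big(e^{-L/(16\ell)}+e^{-\Delta T/16}\big). \tag{17}
$$

The same bound holds for ${\rm Im}\,\omega\le-\Delta/8$, with integrals over negative times.

On the circle $|\omega|=\Delta/4$, at least one of the points $\omega$ and $i\omega$ has imaginary part of modulus above $\Delta/8$. Apply the maximum principle to $G(\omega,\nu)\,G(i\omega,\nu)$, using Eq. (17) for one factor and Eq. (16) for the other. We find

$$
|G(0,\nu)|\le cK\big(e^{-L/(32\ell)}+e^{-\Delta T/32}\big)\le cK\,e^{-L/\xi},
$$

with $\xi$ as in Eq. (9). Cauchy's estimate in $\nu$ and Eq. (15) give $|\partial_\theta\Omega|\le c(K/\Delta)e^{-L/\xi}$. So $\Omega(s,0)$ differs from its average over $\theta$ by at most $2\pi$ times this amount. Integrating over $s$ and dividing by $g$ proves Eq. (8). ∎

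### B. Superlattice models and optimality

Both interacting models of Ref. [6] are of the form (6), with $\Gamma=O(L)$. The superlattice Bose–Hubbard model has $\ell=1$ and $g=1$. Its extended version at quarter filling has $\ell=3$ and $g=2$. On a ring, and along any uniformly gapped cycle, their pumped charges are therefore within $O(L^3e^{-L/\xi})$ of an integer and of a multiple of $1/2$, respectively. Nothing has to be assumed about the splitting of the ground states or about how they differ locally.

The first model already shows that Eq. (9) is optimal. We use the following fact. Let $H=H^{(0)}+\Lambda W$ at fixed $L$, where $W$ is diagonal with non-negative integer entries. By the Schur complement formula, as $\Lambda\to\infty$ the resolvent converges to that of the compression of $H^{(0)}$ to $\ker W$. The convergence is locally uniform in $s$ and complex $\theta$, and includes derivatives. The remaining eigenvalues have real parts tending to $+\infty$. Simple eigenvalues of the compression, their projections and their curvatures are thus limits of those of $H$.

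Take $L\equiv2\pmod4$, an integer $p\ge0$ and $\rho=p+\frac12$. With the path (2) and $\phi=2\pi s$, set

$$
J_x=\frac{t_x}{p+1},\qquad u_x=-m(-1)^xn_x+\Lambda(n_x-p)(n_x-p-1).
$$

The compression has $n_x\in\{p,p+1\}$ and hopping amplitudes $t_x$. Since $L/2$ is odd, the Jordan–Wigner transformation maps it to Eq. (1) with the same twist.

For each $L$, choose $\Lambda$ so large that the gap exceeds $\Delta=3\beta$ and $|Q_L-C|$ is at least half its Rice–Mele value. With $J=2/(p+1)$ we have

$$(1+\rho)J/\Delta\le\coth\kappa\le1+1/\kappa.$$

By Eq. (5), any bound with a polynomial prefactor that covers these pumps must have

$$
\xi\ge\frac1\kappa\ge\frac{(1+\rho)J}{\Delta}-1 . \tag{18}
$$

Here $p$ and $1/\kappa$ can be arbitrarily large. At fixed $\ell$, only the constant in Eq. (9) can be improved.

### C. Gap closing at complex twist

One might expect a size-independent $\xi$ to reflect analyticity of $\Omega$ for $|{\rm Im}\,\theta|<L/\xi$. This fails within the class (6). An imaginary twist, as in the Hatano–Nelson model [19], can pull a superfluid excited state below the ground state.

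**Theorem 2.** *For every sufficiently large $L\equiv2\pmod4$ there are pumps of the form (6), depending on a parameter $\Lambda$, with $\ell=2$, $\rho=5/2$, $J=1/2$ and $\Gamma\le cL$, for which the following holds. Given any $\mathcal M>0$, for all large $\Lambda$ the ground state at $\theta=0$ is unique with gap at least $1/2$ for all $s$, and at $s=0$:*

*(a) the ground-state energy has no analytic continuation to the disc $|\theta|<6\sqrt L$;*

*(b) the curvature $\Omega$ has no analytic continuation to this disc that is bounded by $\mathcal M$.*

*Proof.* Use the path (2) with $\beta=1/2$ and $\phi=2\pi s$, and put $J_x=t_x/3$. Call a site type I if $n_x\in\{2,3\}$. Call it type II if $x$ is even and $n_x\in\{0,1\}$, or if $x$ is odd and $n_x\in\{4,5\}$. In either case let $\sigma_x\in\{0,1\}$ be the excess over the smaller allowed value.

Let $E_{\rm RM}(s)$ be the ground-state energy of Eq. (1) at $\theta=0$. The interaction consists of:

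- a penalty $\Lambda$ for each neighboring pair that is not of type I–I or II–II;
- the energy $-m(-1)^x\sigma_x-E_{\rm RM}(s)/L$ on each type I site;
- the energy $1/L$ on each type II site;
- the energy $w_x=\sqrt5J_x$ for each II–II pair with $\sigma_x\ne\sigma_{x+1}$.

The penalty-free space consists of two half-filled hard-core rings, which no single hop connects. At $\theta=0$ the compression is the direct sum of

$$
H_{\rm I}=H_{\rm RM}-E_{\rm RM},\qquad H_{\rm II}=1+\sum_xw_x(1-\mathsf S_x),
$$

where $\mathsf S_x$ exchanges $\sigma_x$ and $\sigma_{x+1}$. The first has ground-state energy $0$ and gap at least $2$. The second is at least $1$. This proves the statement about the gap.

Now let $s=0$ and $\theta=iy$. The matrices $H$, $H_{\rm I}$ and $H_{\rm II}$ are then real and irreducible, with non-positive off-diagonal entries. By the Perron–Frobenius theorem, each has a simple real eigenvalue of least real part. We call these $E$, $E_{\rm I}$ and $E_{\rm II}$. They and their projections are analytic in $y$, and so they continue the respective ground states along the imaginary axis.

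In the first sector, $E_{\rm I}(\theta)=-\sum_j\varepsilon(q_j)-E_{\rm RM}$. The function $\varepsilon$ is periodic and analytic for $|{\rm Im}\,q|<2\kappa$, while $|{\rm Im}\,q_j|\le12/\sqrt L$ on the disc. For large $L$, therefore, $E_{\rm I}$ is analytic and exponentially small on the whole disc. In particular $|E_{\rm I}|<1/2$ there.

In the second sector, use a diagonal similarity to distribute $y=\sum_xy_x$ over the bonds, so that $w_x\sinh y_x$ is independent of $x$. Then $H_{\rm II}(iy)=1-\mathcal G-\Phi$, where

$$
\Phi=\sum_xw_x(\cosh y_x-1)\,\mathbf 1[\sigma_x\ne\sigma_{x+1}].
$$

The matrix $\mathcal G$ has non-negative off-diagonal entries. Its row and column sums are $\pm\sum_xw_x\sinh y_x\,(\sigma_x-\sigma_{x+1})=0$. It thus generates a Markov process with uniform stationary distribution.

By the Feynman–Kac formula and Jensen's inequality, the top eigenvalue of $\mathcal G+\Phi$ is at least the uniform average of $\Phi$. Neighbors differ with probability at least $1/2$. Moreover $w_x>1/3$ and $\sum_xy_x^2\ge y^2/L$. Hence

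$$
E_{\rm II}(iy)\le1-\frac{y^2}{12L}. \tag{19}
$$

On the segment $5\sqrt L<y<6\sqrt L$ this gives $E_{\rm II}<-1<E_{\rm I}$.

Let $\Lambda\to\infty$. Near $\theta=0$, the energy $E$ and the curvature $\Omega$ tend to their type I values. The limiting curvature is non-zero at $\theta=0$, because Eq. (3) has a fixed sign at $\phi=0$. On the segment, instead, $E\to E_{\rm II}$ and $\Omega\to0$, the latter because $\partial_sH_{\rm II}=0$ at $s=0$.

Suppose that (b) fails along a sequence $\Lambda\to\infty$. By Montel's theorem, a subsequence of the continuations converges to an analytic function on the disc. This function vanishes on the segment but not at $0$, which is impossible.

Suppose that (a) fails along such a sequence. A continuation of $E$ remains an eigenvalue of $H(\theta)$. By continuity it stays in the cluster of eigenvalues that are bounded as $\Lambda\to\infty$. Montel's theorem again gives an analytic limit. This limit equals $E_{\rm I}$ near $0$, and hence on the whole disc, which contradicts its value below $-1$ on the segment. ∎

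By (a), the ground-state energy meets another eigenvalue at a complex vector potential $\alpha=\theta/L$ with $|\alpha|<6/\sqrt L$. The gap-closing rule of Ref. [6] would then give $\xi\ge\sqrt L/6$. Theorem 1, however, applies uniformly in $\Lambda$ and gives a size-independent $\xi$.

The couplings in this example depend on $L$. It shows that the analyticity assumption cannot be derived from the gap. It does not decide whether the assumption holds for the superlattice models.

## IV. Summary and outlook

For bosons on a ring with finite-range density interactions, a gap at one boundary condition implies exponentially accurate integer or fractional pumping. No occupation cutoff and no bound on the interaction strength are needed. At fixed interaction range, the worst-case decay length is $(1+\rho)J/\Delta$ up to constants. The exponential law follows from causality and from analyticity in frequency. It holds even when the gap closes at an arbitrarily small complex vector potential.

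The gap along the cycle remains a hypothesis. Our constant in Eq. (9) is large and has not been optimized, so the bound fixes the scaling but is not a numerical estimate for present experiments. We have not shown that the dependence on $\ell$ is optimal. The proof also does not cover particles in the continuum, power-law interactions or higher dimensions.
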